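# A short proof of the Mochizuki–Nakaoka theorem on $n$-exact dg-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mochizuki and Nakaoka proved that the homotopy category of an $n$-exact dg-category is $n$-exangulated if the Hom complexes have no cohomology in degrees strictly between $-n$ and $0$. We give a short, self-contained proof, uniform in $n\ge1$. We construct the extension functor as a filtered colimit and obtain all conflations by attaching cells. The proof also gives a necessary and sufficient condition in place of the vanishing hypothesis.

## 1. Introduction

An $n$-exact dg-category is a connective additive dg-category $\mathscr A$ with a class $\mathcal S$ of $(n+2)$-term twisted complexes satisfying Quillen-type axioms (see §2). Each $X\in\mathcal S$ has an underlying complex $\bar X$ in $\mathcal C=H^0\mathscr A$.

**Known results.** The main theorem of Mochizuki and Nakaoka [MN, Theorem A = Theorem 6.13] says that $\mathcal S$ makes $\mathcal C$ an $n$-exangulated category, provided that $\mathcal C$ is skeletally small and
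$$H^t\mathscr A(A,B)=0\quad\text{for all } A,B \text{ and } -n<t<0. \tag{V}$$
Two cases were known earlier. Chen [C1] proved the case $n=1$, the dg analogue of a theorem of Nakaoka and Palu on exact $\infty$-categories [NP]. Herschend, Liu and Nakaoka [HLN] treated $\mathscr A$ concentrated in degree $0$. To my knowledge, the proof in [MN] is the only one in general. It runs through §§2–6 of that paper for $n\ge2$, and quotes Chen for $n=1$.

We prove the following statement, which contains that theorem with the same structure on $\mathcal C$.

**Theorem.** *Let $n\ge1$, and let $(\mathscr A,\mathcal S)$ be an $n$-exact dg-category with $\mathcal C=H^0\mathscr A$ skeletally small. Under pullback, pushout and Baer sum, the equivalence classes of members of $\mathcal S$ form a biadditive functor $\mathbb E$. Let $\mathfrak s$ send the class of $X$ to $[\bar X]$.*

1. *The triple $(\mathcal C,\mathbb E,\mathfrak s)$ is $n$-exangulated if and only if the following holds:*

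   (W) *For all $X\in\mathcal S$ and $B\in\mathcal C$, the complexes $\mathcal C(B,\bar X)$ and $\mathcal C(\bar X,B)$ are exact at the terms given by $X^1,\dots,X^n$.*
2. *Condition (V) implies (W).*

**What is new.** Besides the criterion (W), there are three simplifications.

- We define $\mathbb E$ as a filtered colimit of abelian groups and identify its elements afterwards (§4). This replaces the pushout–pullback factorization, the two-sided fibration and the verification of the group axioms for the Baer sum in [MN, §§4–5].
- One lemma on lifting cycles shows both that (V) implies (W) and that every conflation is *equal* to some $\bar X$ (§§5–6). This replaces the long exact sequences and comparison results of [MN, §§6.1–6.2, Lemma 6.12].
- The identity $e^3=d(ehe)$ in Lemma 2 replaces the modification of homotopies in [MN, §3.1], where $n=1$ and $n\ge2$ need different arguments.

We use only basic facts about twisted complexes, triangulated categories and filtered colimits. No result of [MN], [C1] or [HLN] is assumed. The separate theorem of [MN] on cluster tilting subcategories is not treated here.

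**Sources of ideas.** Defects go back to Auslander, and are used to study exact structures in [E, C2, O]. Lemma 1 is a form of the comparison theorem for projective resolutions; compare [MN, Lemma 3.11]. Lemma 3(b),(c) have counterparts in [J, §4] and [MN, §4], and the matrix factorizations in (c) are the classical ones. Our colimit is a coend; coends are used in [GNP] to build higher extensions from a given $\mathbb E$. The complex $\bar X$ is Bondarko's weight complex, and Lemma 5(b) is his conservativity theorem in this setting [B]. Proposition 6 imitates Wall's realization of chain complexes by cell complexes [W].

## 2. Definitions

As in [MN], $\mathscr A$ is a dg-category over a commutative ring, $\mathscr A(A,B)^t=0$ for $t>0$, and $Z^0\mathscr A$ is additive. The letters $A,B,C$ denote objects of $\mathscr A$.

### Twisted complexes

Let $X=(X^i)_{i\in\mathbb Z}$ and $Y=(Y^i)_{i\in\mathbb Z}$ be families of objects, almost all zero. A morphism $X\to Y$ of degree $m$ is a matrix with entries $f^{ij}\in\mathscr A(X^i,Y^j)^{m+i-j}$. Thus
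$$f^{ij}=0\quad\text{for } j<i+m. \tag{1}$$
Composition is matrix multiplication. Put $(\partial f)^{ij}=(-1)^jd_{\mathscr A}f^{ij}$.

A *twisted complex* [BK] is such a family $X$ with an endomorphism $q_X$ of degree $1$ satisfying $\partial q_X+q_X^2=0$. The complex $\operatorname{Hom}(X,Y)$ has differential
$$df=\partial f+q_Yf-(-1)^mfq_X .$$
A *map* is a closed morphism of degree $0$. Maps modulo homotopy form a triangulated category $\mathcal T$. The cone of a map $f:X\to Y$ has terms $X^{i+1}\oplus Y^i$ and $q=\left(\begin{smallmatrix}-q_X&0\\ f&q_Y\end{smallmatrix}\right)$.

The object $B[-i]$ is $B$ placed in degree $i$. Termwise split short exact sequences, such as the truncation sequences $X^{\ge k}\to X\to X^{<k}$, give triangles. Hence $X$ is an iterated extension of the objects $X^i[-i]$.

The classes $d_X^i$ of the entries $q_X^{i,i+1}$ make the $X^i$ into a complex $\bar X$ over $\mathcal C$. The diagonal entries of a map $f$ give a chain map $\bar f$. This construction preserves homotopies and cones.

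### $n$-exact dg-categories

A *sequence* is a twisted complex concentrated in degrees $0,\dots,n+1$. A sequence $X$ is

- *left exact* if $\mathcal T(B[-i],X)=0$ for all $B$ and all $i\le n$;
- *right exact* if $\mathcal T(X,B[-i])=0$ for all $B$ and all $i\ge1$;
- *exact* if it is both.

The *ends* of a map $f$ of sequences are $(\bar f^0,\bar f^{n+1})$. Let $\mathcal K$ be the category of sequences and maps, modulo the ideal of maps $dh$ with $h^{1,0}=0$ and $h^{n+1,n}=0$. This is $\mathrm{htw}^{1,n,1}(\mathscr A)$ in [MN]. Two sequences are *equivalent* if there are maps between them with ends $(1,1)$ that are mutually inverse in $\mathcal K$.

An *$n$-exact structure* [MN, Definition 4.1] is a class $\mathcal S$ of exact sequences, called *admissible*, with the following properties.

- **(Ex0)** $\mathcal S$ is closed under isomorphisms in $\mathcal K$ and contains a contractible sequence.
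- **(Ex1)** The morphisms $q_X^{0,1}$ with $X\in\mathcal S$ are closed under composition. So are the morphisms $q_X^{n,n+1}$.
- **(Ex2)** For $X\in\mathcal S$ and $a\in\mathcal C(X^0,A)$ there is a *pushout*: a map $g:X\to Z$ with $Z\in\mathcal S$ and ends $(a,1)$, such that $\mathcal T(\operatorname{Cone}g,B[-i])=0$ for all $B$ and $i\ge0$.
- **(Ex2$^{\rm op}$)** For $X\in\mathcal S$ and $c\in\mathcal C(C,X^{n+1})$ there is a *pullback*: a map $f:W\to X$ with $W\in\mathcal S$ and ends $(1,c)$, such that $\mathcal T(B[-i],\operatorname{Cone}f)=0$ for all $B$ and $i\le n$.

We call the morphisms $d^n_X$ with $X\in\mathcal S$ *deflations*. The axioms are self-dual: pass to $\mathscr A^{\rm op}$ and renumber $i\mapsto n+1-i$.

We have corrected two index misprints in [MN]. One is the degree of $f^{ij}$. The other is the shift in the definition of right exactness, which is meant to be the dual of left exactness; see [MN, Proposition 3.4, Remark 3.5].

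### $n$-exangulated categories

We recall [HLN, Definitions 2.22 and 2.32]. The data are a biadditive functor $\mathbb E:\mathcal C^{\rm op}\times\mathcal C\to\mathrm{Ab}$ and, for each $\delta\in\mathbb E(C,A)$, a class $\mathfrak s(\delta)=[P]$ of complexes
$$A=P^0\to P^1\to\dots\to P^{n+1}=C.$$
Two complexes are in the same class if there are mutually homotopy inverse chain maps between them with ends $(1,1)$. Call $(P,\delta)$ *distinguished*, and $P$ a *conflation*, if $\mathfrak s(\delta)=[P]$. The axioms are as follows, where $(P,\delta)$ and $(Q,\rho)$ are any distinguished pairs.

- **(R0)** If $a_*\delta=c^*\rho$, there is a chain map $P\to Q$ with ends $(a,c)$.
- **(R1)** The following sequences are exact, their last arrows being $c\mapsto c^*\delta$ and $a\mapsto a_*\delta$:
$$\mathcal C(-,P^0)\to\dots\to\mathcal C(-,P^{n+1})\to\mathbb E(-,P^0),$$
$$\mathcal C(P^{n+1},-)\to\dots\to\mathcal C(P^0,-)\to\mathbb E(P^{n+1},-).$$
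- **(R2)** The complexes $A\xrightarrow{1}A\to0\to\dots\to0$ and $0\to\dots\to0\to A\xrightarrow{1}A$ realize the zero extensions.
- **(EA1)** First differentials of conflations are closed under composition. So are last differentials.
- **(EA2)** If $\delta=c^*\rho$, there is a chain map $\varphi:P\to Q$ with ends $(1,c)$ such that $(\operatorname{Cone}(\varphi^{\ge1}),(d_P^0)_*\rho)$ is distinguished.
- **(EA2$^{\rm op}$)** The dual of (EA2).

## 3. Defects

A sequence $X$ has an inclusion $\iota_X:X^{n+1}[-n-1]\to X$ and a projection $\pi_X:X\to X^0$. Its *defects* are the following functors on $\mathcal C$:
$$D_X(C)=\mathcal T(C[-n-1],X),\qquad D^X(A)=\mathcal T(X,A).$$
For $u\in D_X(C)$ we abbreviate $u\circ c[-n-1]$ to $uc$. We say that $f\in\mathcal T(X,Y)$ *lies over* $(a,c)$ if
$$\pi_Yf=a\pi_X\quad\text{and}\quad f\iota_X=\iota_Yc .$$
By (1), a map with ends $(a,c)$ lies over $(a,c)$.

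**Lemma 1.** *Let $X$ and $Y$ be sequences.*

*(a) The elements $\iota_X$ and $\pi_X$ give exact sequences*
$$\mathcal C(-,X^n)\to\mathcal C(-,X^{n+1})\to D_X\to0,\qquad \mathcal C(X^1,-)\to\mathcal C(X^0,-)\to D^X\to0 .$$

*(b) A morphism lying over $(a,c)$ is represented by a map whose entries at $(0,0)$ and $(n+1,n+1)$ are any prescribed representatives $\tilde a,\tilde c$ of $a,c$.*

*(c) If $Y$ is left exact, then $\mathcal T(X,Y)\to\operatorname{Hom}(D_X,D_Y)$ is bijective. If $X$ is right exact, then $\mathcal T(X,Y)\to\operatorname{Hom}(D^Y,D^X)$ is bijective.*

*Proof.* (a) By (1), a map $X\to A$ is just an element of $\mathscr A(X^0,A)^0$. It is null-homotopic exactly when it has the form $d_{\mathscr A}h^{0,0}+h^{1,0}q_X^{0,1}$. This gives the second sequence, and the first is dual.

(b) Choose a representative $f$, and write $\pi_Yf-\tilde a\pi_X=dh'$ and $f\iota_X-\iota_Y\tilde c=dh''$. The entries of $h'$ are at $(0,0)$ and $(1,0)$. Those of $h''$ are at $(n+1,n)$ and $(n+1,n+1)$. Together they form a morphism $h:X\to Y$ of degree $-1$, and $f-dh$ is the required map.

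(c) Left exactness gives $\mathcal T(W,Y)=0$ whenever $W$ is concentrated in degrees $\le n$. Taking $W=X^{<n}$ and $W=X^{<n}[-1]$ shows that $\mathcal T(X,Y)\cong\mathcal T(X^{\ge n},Y)$. Now $X^{\ge n}$ is the cone of $q_X^{n,n+1}[-n-1]$, and $\mathcal T(X^n[-n],Y)=0$. Hence $f\mapsto f\iota_X$ is a bijection
$$\mathcal T(X,Y)\cong\{u\in D_Y(X^{n+1}) : u\,d_X^n=0\}. \tag{2}$$
By (a) and Yoneda's lemma, the right side is $\operatorname{Hom}(D_X,D_Y)$. The second assertion is dual. ∎

In particular, a morphism $f\in\mathcal T(X,Y)$ between exact sequences satisfies
$$f\iota_X=0\iff f=0\iff \pi_Yf=0. \tag{3}$$

**Lemma 2.** *If an isomorphism $X\to Y$ in $\mathcal T$ between sequences lies over $(1,1)$, then $X$ and $Y$ are equivalent.*

*Proof.* The inverse also lies over $(1,1)$. By Lemma 1(b), represent the two by maps $f,g$ whose entries at $(0,0)$ and $(n+1,n+1)$ are identities. These two entries of $e=1-gf$ vanish, and $e=dh$ for some $h$. By (1), the entries of $ehe$ at $(1,0)$ and $(n+1,n)$ vanish. Since
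$$e^3=d(ehe),$$
the map $e$ is nilpotent in $\mathcal K$. So $gf=1-e$ is invertible in $\mathcal K$, and likewise $fg$. Thus $f$ is invertible in $\mathcal K$. Its inverse $(1+e+e^2)g$ has ends $(1,1)$. ∎

**Lemma 3.**

*(a) A sequence isomorphic in $\mathcal T$ to an admissible sequence is admissible. In particular, every contractible sequence is admissible.*

*(b) A left exact sequence $Y$ is admissible if $d_Y^n$ is a deflation.*

*(c) $\mathcal S$ is closed under finite direct sums. If $p:B\to C$ is a deflation, so is $(c\ \ p):C'\oplus B\to C$ for every $c:C'\to C$.*

*Proof.* (a) Let $f:X\to Y$ be an isomorphism with $X\in\mathcal S$. Then $Y$ is exact. Write $f^{-1}\iota_Y=\iota_Xc$, and let $k:W\to X$ be a pullback along $c$. The morphism $D_W\to D_Y$ induced by $fk$ is injective, by the condition on the cone in (Ex2$^{\rm op}$). It is surjective because $fk\iota_W=\iota_Y$. So $fk$ is invertible by Lemma 1(c). Replacing $f$ by $fk$, we may assume that $f\iota_X=\iota_Y$.

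Now write $\pi_Yf=a\pi_X$, and let $g:X\to Z$ be a pushout along $a$. Then $gf^{-1}:Y\to Z$ lies over $(1,1)$. The induced morphism $D^Z\to D^Y$ is therefore surjective, and it is injective by (Ex2). So $gf^{-1}$ is invertible by Lemma 1(c). Lemma 2 and (Ex0) give $Y\in\mathcal S$.

(b) If $d_Y^n=d_X^n$ with $X\in\mathcal S$, then $D_X\cong D_Y$. Hence $X\cong Y$ by Lemma 1(c), and (a) applies.

(c) By (a), adding the contractible sequence $A\xrightarrow1A$ in degrees $n,n+1$ preserves admissibility. So if $p$ is a deflation, then $p\oplus1_A$ and $1_A\oplus p$ are deflations. By (Ex1), a sum $p\oplus p'=(p\oplus1)(1\oplus p')$ of deflations is a deflation. Now (b) gives closure under direct sums.

Next, $(c\ \ 1)$ is the last differential of a split complex $C'\to C'\oplus C\to C$ over $Z^0\mathscr A$, placed in degrees $n-1,n,n+1$. So it is a deflation, and hence so is $(c\ \ p)=(c\ \ 1)(1\oplus p)$. ∎

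## 4. The extension functor

Regard $\mathcal S$ as a full subcategory of $\mathcal T$. It is additive by Lemma 3. It is skeletally small because, by Lemma 1, $d_X^n$ determines $X$ up to isomorphism.

Fix $C$. Let $I_C$ be the category of pairs $(X,u)$ with $X\in\mathcal S$ and $u\in D_X(C)$. A morphism $(W,u')\to(X,u)$ is an $f\in\mathcal T(W,X)$ with $fu'=u$.

This category is cofiltered. Indeed, it is nonempty, and direct sums provide products. Suppose that $g,g':X\to Y$ satisfy $gu=g'u$. Write $u=\iota_Xc$ and take a pullback $f:W\to X$ along $c$. Then $f\iota_W=u$, so $gf=g'f$ by (3).

We can therefore define a filtered colimit of abelian groups
$$\mathbb E(C,A)=\varinjlim_{(X,u)\in I_C^{\rm op}}\mathcal T(X,A).$$
Write $v\otimes u$ for the image of $v\in\mathcal T(X,A)$ at the index $(X,u)$. Every element has this form, the symbol is additive in $v$, and $vf\otimes u'=v\otimes fu'$. Since the colimit is filtered,
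$$v\otimes u=0\iff u=fu'\ \text{ and }\ vf=0\quad\text{for some } f:W\to X \text{ in }\mathcal S,\ u'\in D_W(C). \tag{4}$$

The formula $a_*c^*(v\otimes u)=av\otimes uc$ makes $\mathbb E$ a bifunctor, additive in $a$. Writing $(v\ \ v')=v\,\mathrm{pr}_1+v'\,\mathrm{pr}_2$ on a direct sum gives
$$(v\ \ v')\otimes\tbinom{u}{u'}=v\otimes u+v'\otimes u'. \tag{5}$$
For $v=v'$ the left side is $v\otimes(u+u')$, so $\mathbb E$ is also additive in $c$.

For $X\in\mathcal S$ put
$$\delta_X=\pi_X\otimes\iota_X\in\mathbb E(X^{n+1},X^0).$$

**Proposition 4.** *Let $X,Y\in\mathcal S$.*

*(a) We have $c^*\delta_X=0$ if and only if $\iota_Xc=0$, and $a_*\delta_X=0$ if and only if $a\pi_X=0$.*

*(b) We have $a_*\delta_X=c^*\delta_Y$ if and only if there is a map $X\to Y$ with ends $(a,c)$.*

*(c) The assignment $X\mapsto\delta_X$ is a bijection from the equivalence classes of admissible sequences with $X^0=A$ and $X^{n+1}=C$ onto $\mathbb E(C,A)$.*

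*Proof.* (a) We show that $\pi_X\otimes u=0$ implies $u=0$, and that $v\otimes\iota_X=0$ implies $v=0$.

In the first case, (4) gives $u=fu'$ with $\pi_Xf=0$. By (3), $f=0$, so $u=0$.

In the second case, (4) gives $\iota_X=fu'$ with $vf=0$. Write $v=a\pi_X=\pi_Zg$, where $g:X\to Z$ is a pushout along $a$. Then $\pi_Zgf=0$, so $gf=0$ by (3). Hence $g\iota_X=gfu'=0$. By (3) again, $g=0$, so $v=0$.

(b) If $f$ has ends $(a,c)$, then
$$a_*\delta_X=\pi_Yf\otimes\iota_X=\pi_Y\otimes f\iota_X=c^*\delta_Y .$$
Conversely, suppose that $a_*\delta_X=c^*\delta_Y$. Then $(cd_X^n)^*\delta_Y=a_*(d_X^n)^*\delta_X=0$, so $\iota_Ycd_X^n=0$ by (a). By (2) there is $f:X\to Y$ with $f\iota_X=\iota_Yc$. Moreover,
$$(\pi_Yf-a\pi_X)\otimes\iota_X=c^*\delta_Y-a_*\delta_X=0 ,$$
so $\pi_Yf=a\pi_X$. Thus $f$ lies over $(a,c)$, and Lemma 1(b) applies.

(c) By Lemma 1(a), every element has the form $a\pi_X\otimes\iota_Xc=a_*c^*\delta_X$. Pull $X$ back along $c$ and then push out along $a$. By (b), the resulting sequence $Z$ has $\delta_Z=a_*c^*\delta_X$.

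Equivalent sequences have the same $\delta$ by (b). If $\delta_X=\delta_Y$, then (b) gives maps in both directions with ends $(1,1)$. They are mutually inverse in $\mathcal T$ by (3), so $X$ and $Y$ are equivalent by Lemma 2. ∎

Under the bijection (c), the operations $c^*$ and $a_*$ are pullback and pushout, by (b). Addition is the Baer sum, since (5) gives $\delta_X+\delta_Y=\nabla_*\Delta^*\delta_{X\oplus Y}$ for the diagonal $\Delta$ and codiagonal $\nabla$. So $\mathbb E$ is the functor described in the Theorem and in [MN]. Also by (c), $\mathfrak s(\delta_X)=[\bar X]$ is well defined.

## 5. Lifting complexes

Let $K$ be a twisted complex. Applying the additive functor $H^t\mathscr A(B,-):\mathcal C\to\mathrm{Ab}$ to $\bar K$ gives a complex of abelian groups. Denote its $j$-th cohomology by $H^{j,t}(B,K)$.

**Lemma 5.**

*(a) Suppose that $H^{j,\,p+1-j}(B,K)=0$ for all $j\ge p+2$. Then each $x\in\mathcal C(B,K^p)$ with $d_K^px=0$ equals $\bar f^p$ for some map $f:B[-p]\to K$.*

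*(b) If $\bar K$ is contractible, so is $K$.*

*Proof.* An element $z$ of degree $m$ in $\operatorname{Hom}(B,K)$ has entries $z^j\in\mathscr A(B,K^j)^{m-j}$, and
$$(dz)^j=(-1)^jd_{\mathscr A}z^j+\sum_{i<j}q_K^{ij}z^i .$$
The cocycles of degree $m$ are the maps $B[-m]\to K$. Put $F^k=\operatorname{Hom}(B,K^{\ge k})$. We claim:

> If $H^{j,m-j}(B,K)=0$ for all $j\ge k$, then every cocycle $z\in F^k$ of degree $m$ lies in $d(F^{k-1})$.

The equations $(dz)^k=0$ and $(dz)^{k+1}=0$ show that $z^k$ defines a class in $H^{k,m-k}(B,K)=0$. So
$$z^k=q_K^{k-1,k}y^{k-1}+(-1)^kd_{\mathscr A}y^k\quad\text{with}\quad d_{\mathscr A}y^{k-1}=0 .$$
The element $y=(y^{k-1},y^k)\in F^{k-1}$ then satisfies $z-dy\in F^{k+1}$. Since $F^k=0$ for large $k$, the claim follows by descending induction.

(a) As $d_K^px=0$, we can choose $w=(w^p,w^{p+1})$ of degree $p$ such that $w^p$ represents $x$ and $dw\in F^{p+2}$. By the claim, $dw=dy$ with $y\in F^{p+1}$. Take $f=w-y$.

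(b) All $H^{j,t}(B,K)$ vanish, so the claim gives $\mathcal T(B[-m],K)=0$ for all $B$ and $m$. Since $K$ is an iterated extension of such objects $B[-m]$, we get $\mathcal T(K,K)=0$. ∎

**Proposition 6.** *Let $X$ be a twisted complex and $\gamma:P\to\bar X$ a homotopy equivalence of bounded complexes over $\mathcal C$. Then there is a map $g:Y\to X$ of twisted complexes, invertible in $\mathcal T$, with $\bar Y=P$ and $\bar g=\gamma$.*

*Proof.* We attach the terms of $P$ one at a time, starting from the top. Suppose that $g':Y'\to X$ lifts the restriction $P^{>p}\to\bar X$ of $\gamma$. For large $p$ we can take $Y'=0$.

Put $K=\operatorname{Cone}g'$. In degrees $\ge p$, the complex $\bar K$ agrees with the contractible complex $\operatorname{Cone}\gamma$. So $H^{j,t}(B,K)=0$ for all $j>p$ and all $B,t$. By Lemma 5(a), the cycle
$$\tbinom{-d_P^p}{\gamma^p}:P^p\to P^{p+1}\oplus X^p=K^p$$
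lifts to a map $\binom{-\alpha}{h}:P^p[-p]\to K$. Here $\alpha:P^p[-p]\to Y'$ has degree $1$ and $h:P^p[-p]\to X$ has degree $0$. Closedness means that $d\alpha=0$ and $dh=g'\alpha$.

The first equation says that $P^p[-p]\oplus Y'$, with $q=\left(\begin{smallmatrix}0&0\\ \alpha&q_{Y'}\end{smallmatrix}\right)$, is a twisted complex. The second says that $(h\ \ g')$ is a map from it to $X$. This map lifts $P^{\ge p}\to\bar X$.

After finitely many steps we obtain $g$ with $\bar g=\gamma$. Its cone is contractible by Lemma 5(b). ∎

**Corollary 7.** *The distinguished pairs are exactly the pairs $(\bar Y,\delta_Y)$ with $Y\in\mathcal S$.*

*Proof.* These pairs are distinguished by definition. Conversely, let $(P,\delta_X)$ be distinguished. There is a homotopy equivalence $P\to\bar X$ with ends $(1,1)$. Lift it to $g:Y\to X$ by Proposition 6. Then $Y\in\mathcal S$ by Lemma 3(a), and $\delta_Y=\delta_X$ by Proposition 4(b). ∎

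## 6. Proof of the Theorem

### Part 1

By Corollary 7, we need only consider pairs $(\bar X,\delta_X)$ with $X\in\mathcal S$.

Axiom **(R0)** follows from Proposition 4(b), and **(EA1)** follows from (Ex1). Axiom **(R2)** holds because contractible sequences are admissible and $\mathbb E(0,A)=0=\mathbb E(A,0)$.

In **(R1)**, exactness at $\mathcal C(-,X^{n+1})$ and at $\mathcal C(X^0,-)$ follows from Proposition 4(a) and Lemma 1(a). Exactness at the remaining terms is precisely (W). So (R1) is equivalent to (W).

For **(EA2)**, let $X,Y\in\mathcal S$ with $X^0=Y^0=A$ and $\delta_X=c^*\delta_Y$. By Proposition 4(b) and Lemma 1(b), there is a map $f:X\to Y$ with ends $(1,c)$ and $f^{0,0}=1_A$. Consider the sequence
$$M=\operatorname{Cone}(f^{\ge1}:X^{\ge1}\to Y^{\ge1}).$$
Since $\bar M=\operatorname{Cone}(\bar f^{\ge1})$, it suffices to show that $M\in\mathcal S$ and $\delta_M=(d_X^0)_*\delta_Y$.

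*The sequence $M$ is admissible.* It is a subcomplex of $\operatorname{Cone}f$ with contractible quotient $\operatorname{Cone}(1_A)$. So there are exact sequences
$$\mathcal T(B[-i],Y)\to\mathcal T(B[-i],M)\to\mathcal T(B[-i-1],X)\to\mathcal T(B[-i-1],Y).$$
The first group vanishes for $i\le n$, and the third vanishes for $i<n$. For $i=n$ the last arrow is $D_X(B)\to D_Y(B)$, and it is injective by Proposition 4(a):
$$f\iota_Xb=\iota_Ycb=0\ \Longrightarrow\ b^*\delta_X=(cb)^*\delta_Y=0\ \Longrightarrow\ \iota_Xb=0 .$$
Thus $M$ is left exact. Its last differential $(c\ \ d_Y^n)$ is a deflation by Lemma 3(c). Hence $M\in\mathcal S$ by Lemma 3(b).

*The class of $M$.* Let $k:Y\to\operatorname{Cone}f$ be the inclusion. Let $h:Y\to\operatorname{Cone}f$ be the morphism of degree $-1$ whose only nonzero entry is $1_A:Y^0\to(\operatorname{Cone}f)^{-1}$. The entry of $k-dh$ at $(0,0)$ is
$$\tbinom01-\tbinom{-q_X^{0,1}}{1}=\tbinom{q_X^{0,1}}{0}:A\to X^1\oplus A .$$
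Since $M$ and $\operatorname{Cone}f$ agree in positive degrees, $k-dh$ is a map $Y\to M$. Its ends are $(d_X^0,1)$, so $\delta_M=(d_X^0)_*\delta_Y$ by Proposition 4(b). This proves (EA2).

This argument used $\mathbb E$ only through its functoriality, Proposition 4 and Corollary 7, all of which are self-dual statements. The dual argument therefore proves **(EA2$^{\rm op}$)**.

### Part 2

Assume (V). Let $X\in\mathcal S$ and $1\le p\le n$, and let $x\in\mathcal C(B,X^p)$ satisfy $d_X^px=0$.

For $p+2\le j\le n+1$ we have $-n<p+1-j<0$, and for $j>n+1$ we have $X^j=0$. So $H^{j,\,p+1-j}(B,X)=0$ for all $j\ge p+2$. By Lemma 5(a), $x$ lifts to a map $B[-p]\to X$. This map is null-homotopic because $X$ is left exact. Hence $x$ factors through $d_X^{p-1}$.

Thus $\mathcal C(B,\bar X)$ is exact in degrees $1,\dots,n$. The assertion for $\mathcal C(\bar X,B)$ is dual, so (W) holds. ∎
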